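\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\title{A short proof that vertex-redundantly rigid periodic graphs are globally rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kaszanitzky, Kir\'aly and Schulze (2018) proved that a generic periodic framework with a
fixed lattice is globally rigid if it is rigid and stays rigid whenever one vertex orbit is
removed, provided that its quotient graph has full rank in the fully periodic case. We give a
short, self-contained proof of this theorem in every dimension and for every rank of
periodicity. The proof studies a single linear map between the row spaces of two rigidity
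matrices. It needs no induction, no pinning and no separate theory of small graphs. For
lattices of less than full rank we adapt an argument that Garamv\"olgyi, Jackson and Jord\'an
(2025) gave for finite graphs. That argument is not available for lattices of full rank, where
we show instead that the map is multiplication by a single matrix, which must be the identity.
\end{abstract}

\section{Introduction}\label{sec:intro}

A bar-joint framework $(G,p)$ in $\R^d$ places each vertex $v$ of a graph $G$ at a point $p(v)$
and treats the edges as bars of fixed length. It is \emph{globally rigid} if the bar lengths
determine $p$ up to an isometry, and \emph{rigid} if they do so among the placements close to
$p$. For generic $p$, both properties depend only on $G$ and $d$ \cite{ar,ght}. The globally
rigid graphs have a combinatorial description in the plane \cite{jj}, but none is known for
$d\geq 3$. One of the most useful sufficient conditions is due to Tanigawa.

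\begin{theorem}[\cite{tan}]\label{thm:tan}
If $G$ and all of its vertex-deleted subgraphs $G-v$ are rigid in $\R^d$, then $G$ is globally
rigid in $\R^d$.
\end{theorem}

Kaszanitzky, Kir\'aly and Schulze \cite[Theorem 4.4]{kks} extended this to infinite frameworks
that are periodic with respect to a fixed lattice of rank $k\leq d$. Here one deletes vertex
orbits, and a rank condition has to be added when $k=d$ (see Theorem~\ref{thm:main}). From
this they derived a periodic version of the characterisation of globally rigid body-bar
frameworks in \cite{cjw}.

The proof in \cite{kks} is an induction that replaces a vertex by a clique on its neighbours.
The inductive step rests on an elimination lemma adapted from \cite{kst,tan}, which involves
pinned frameworks, a rank formula and a comparison of field extensions. One must also check
that the neighbours affinely span $\R^d$ and that the hypotheses pass to the smaller graph. The
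base case is a further theorem, proved with a periodic form of the Bezdek--Connelly motion in
$\R^{2d}$ \cite{bc}.

In Section~\ref{sec:main} we give a proof that uses none of these steps. It relies only on two
standard facts about generic frameworks, whose short proofs are included in
Section~\ref{sec:rows}. If $p$ is generic and $q$ has the same bar lengths, then there is a
linear map $\Lambda$ that sends each row of the rigidity matrix at $p$ to the corresponding row
at $q$. Vertex-redundancy forces $\Lambda$ to send a pair of opposite forces along the line
through two joints to a pair of opposite forces at the same joints. The theorem follows from
this in one short computation for $k<d$ and another for $k=d$.

The closest earlier argument is that of Garamv\"olgyi, Jackson and Jord\'an
\cite[Lemma 3.2 and Theorem 3.3]{gjj}. Building on Garamv\"olgyi's theory of stress-linked
pairs \cite{gar}, they used stresses to prove a strengthening of Theorem~\ref{thm:tan} for
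finite graphs. Our Lemma~\ref{lem:local} is their vertex-deletion step written in terms of
$\Lambda$, and our case $k<d$ is a periodic adaptation of their proof, which we finish with a
stress energy in the sense of Connelly \cite{con82}. Their proof uses the fact that the
coordinates of $p$ lie in the kernel of every stress matrix. For periodic frameworks this is
guaranteed only in directions orthogonal to the lattice. We show that one such direction is
enough, and we give a different argument for $k=d$, where there is none. Stress matrices for
fully periodic frameworks were introduced by Dewar, Schulze, Tanigawa and Theran \cite{dstt},
who characterised generic global rigidity in terms of them; we do not need their results.

\section{Preliminaries}\label{sec:pre}

\subsection{$\Gamma$-labelled graphs}

Let $\Gamma\cong\mathbb{Z}^k$ be written additively, and let $V$ be a finite set. A
\emph{labelled pair} on $V$ is a triple $e=(u,w,\gamma)$ with $u,w\in V$ distinct and
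$\gamma\in\Gamma$. We identify it with its reverse $(w,u,-\gamma)$. A \emph{$\Gamma$-labelled
graph} $(G,\psi)$ consists of $V$ and a finite set $E$ of labelled pairs, its edges, and
$\psi(e)$ denotes the label of $e$. It is the quotient of the periodic graph on $V\times\Gamma$
in which each edge $(u,w,\gamma)$ joins $(u,\alpha)$ to $(w,\alpha+\gamma)$ for all
$\alpha\in\Gamma$. Deleting a vertex of $G$ amounts to deleting a vertex orbit of this periodic
graph.

For a closed walk $C$ in $G$, with its edges oriented along the walk, let $\psi(C)$ be the sum
of their labels. The elements $\psi(C)$ generate a subgroup $\Gamma_G$ of $\Gamma$, whose rank
is called the \emph{rank} of $(G,\psi)$.

\subsection{Periodic frameworks}

Fix a homomorphism $L:\Gamma\to\R^d$ that is \emph{nonsingular}, meaning that $L(\Gamma)$ spans
a subspace of dimension $k$. A \emph{configuration} is a map $z:V\to\R^d$, and $(G,\psi,z)$ is
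a \emph{$\Gamma$-labelled framework}. It represents the periodic framework that places
$(v,\alpha)$ at $z(v)+L(\alpha)$. For a labelled pair $e=(u,w,\gamma)$ put
\[
z_e=z(u)-z(w)-L(\gamma),\qquad f_e(z)=\tfrac12\|z_e\|^2 .
\]

Let $K$ be the field generated over $\mathbb{Q}$ by the coordinates of the vectors in
$L(\Gamma)$. A configuration is \emph{generic} if its coordinates are algebraically independent
over $K$. This is the convention of \cite{kst}, where the model was set up, and
$K=\mathbb{Q}$ when $L$ is rational.\footnote{The field $K$ is not mentioned in \cite{kks}, but
independence over $\mathbb{Q}$ is not enough if $L$ may depend on $p$. Take $d=k=1$, the edges
$(1,2,0)$, $(2,3,0)$, $(3,1,1)$, and $L(1)=p(2)-p(1)$. The other hypotheses of
Theorem~\ref{thm:main} hold, and yet $p(3)$ can be reflected in $p(2)$.}

\subsection{Rigidity and global rigidity}

Configurations $p$ and $q$ are \emph{equivalent} if $f_e(p)=f_e(q)$ for all $e\in E$, and
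\emph{congruent} if this holds for all labelled pairs $e$ on $V$. (Distances within one orbit
are fixed by $L$.) The framework $(G,\psi,p)$ is \emph{$L$-periodically globally rigid} if every
configuration equivalent to $p$ is congruent to $p$, and \emph{$L$-periodically rigid} if this
is true in some neighbourhood of $p$. In the latter case $G$ is connected, since otherwise one
component could be translated. An $L$-periodically rigid framework is \emph{$L$-periodically
2-rigid} if its restriction to $G-v$ is $L$-periodically rigid for every $v\in V$.

As in Theorem~\ref{thm:tan}, we have included the rigidity of $G$ itself in this definition. In
\cite{kks} it is left implicit, and is used in the base case of the induction. Including it
loses nothing. If $|V|\geq3$, it follows from the condition on the graphs $G-v$, because every
labelled pair avoids some vertex. If $|V|=1$, it is trivial. If $|V|=2$ and $k<d$, it has to be
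assumed, as the edgeless graph shows. Finally, if $|V|=2$ and $(G,\psi)$ has rank $k=d$, it is
automatic. Indeed, orient all edges the same way and let $q$ be equivalent to $p$. Then
$x=q_e-p_e$ is independent of $e$, and $2\langle x,p_e\rangle+\|x\|^2=0$ for all $e\in E$.
Subtracting these equations from one another gives $x\perp L(\Gamma_G)$, so $x=0$.

\section{The row space of the rigidity matrix}\label{sec:rows}

We view a configuration $z$ as the $|V|\times d$ matrix with rows $z(v)^T$. For
$e=(u,w,\gamma)$, let $\chi_e=\chi_{uw}\in\R^V$ have entry $1$ at $u$, entry $-1$ at $w$, and
zeros elsewhere. The gradient of $f_e$ at $z$ is the $|V|\times d$ matrix
\[
r_e(z)=\chi_e z_e^T .
\]
The \emph{rigidity matrix} $R(z)$ is the Jacobian of $(f_e)_{e\in E}$ at $z$, so its row space
is
\[
W(z)=\operatorname{span}\{r_e(z): e\in E\}.
\]
The minors of $R(z)$ are polynomials in $z$ over $K$. Hence $\rank R(z)$ attains its maximum at
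every generic configuration.

The next two lemmas are the periodic forms of well-known results of Asimow and Roth \cite{ar}
and of Connelly \cite{con05}, respectively.

\begin{lemma}\label{lem:span}
If $(G,\psi,p)$ is generic and $L$-periodically rigid, then $r_e(p)\in W(p)$ for every labelled
pair $e$ on $V$.
\end{lemma}
\begin{proof}
The rank of $R(z)$ is maximal at $p$, and hence constant near $p$. By the constant rank theorem,
each $x\in\ker R(p)$ is the velocity at $p$ of a smooth curve of configurations equivalent to
$p$. By rigidity, $f_e$ is constant on this curve near $p$, so $\langle r_e(p),x\rangle=0$. Thus
$r_e(p)\in(\ker R(p))^\perp=W(p)$.
\end{proof}

\begin{lemma}\label{lem:map}
If $p$ is generic and $q$ is equivalent to $p$, then there is a linear map
$\Lambda:W(p)\to W(q)$ with $\Lambda(r_e(p))=r_e(q)$ for all $e\in E$.
\end{lemma}
\begin{proof}
In characteristic zero, arbitrary values on a transcendence basis extend to a derivation
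\cite[Chapter VIII, \S5]{lang}. The coordinates of $p$ are part of a transcendence basis of
$K(p,q)$ over $K$. So for every $x:V\to\R^d$ there is a derivation $D:K(p,q)\to\R$ that vanishes
on $K$ and satisfies $Dp=x$ coordinatewise. Applying $D$ to the equations $f_e(p)=f_e(q)$,
$e\in E$, gives $R(p)x=R(q)Dq$. Thus the column space of $R(p)$ is contained in that of $R(q)$,
and the two are equal because $\rank R(p)$ is maximal. Consequently the rows of $R(p)$ and of
$R(q)$ satisfy the same linear relations.
\end{proof}

\section{Vertex-redundant rigidity implies global rigidity}\label{sec:main}

The graphs $G-v$ enter the proof only through the following observation.

\begin{lemma}\label{lem:local}
Let $(G,\psi,p)$ be generic and $L$-periodically 2-rigid, let $q$ be equivalent to $p$, and let
$\Lambda$ be as in Lemma~\ref{lem:map}. Then for every labelled pair $e=(u,w,\gamma)$ we have
$\Lambda(r_e(p))=\chi_{uw}y^T$ for some $y\in\R^d$.
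\end{lemma}
\begin{proof}
By Lemma~\ref{lem:span}, $\Lambda(r_e(p))$ is defined. Let $v\neq u,w$. By the same lemma applied
to $G-v$, the matrix $r_e(p)$ is a linear combination of matrices $r_{e'}(p)$ with $e'$ an edge
of $G-v$. Their images $r_{e'}(q)$ vanish in row $v$, and hence so does $\Lambda(r_e(p))$. The
remaining rows $u$ and $w$ are opposite, since the rows of any member of $W(q)$ sum to zero.
\end{proof}

\begin{theorem}[\cite{kks}]\label{thm:main}
Let $\Gamma\cong\mathbb{Z}^k$, let $L:\Gamma\to\R^d$ be nonsingular, and let $(G,\psi,p)$ be a
generic, $L$-periodically 2-rigid $\Gamma$-labelled framework in $\R^d$. If $k=d$, assume also
that $(G,\psi)$ has rank $d$. Then $(G,\psi,p)$ is $L$-periodically globally rigid.
\end{theorem}
\begin{proof}
We may assume that $|V|\geq2$. Let $q$ be equivalent to $p$, and let $\Lambda$ be given by
Lemma~\ref{lem:map}.

\medskip\noindent
\emph{Case 1: $k<d$.} Fix a labelled pair $a=(u,w,\gamma)$; we must show that $f_a(p)=f_a(q)$. By
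Lemma~\ref{lem:span} we can write $r_a(p)=\sum_{e\in E}\lambda_e r_e(p)$. Consider the function
\[
\E=f_a-\sum_{e\in E}\lambda_e f_e .
\]
Then $\nabla\E(p)=0$, and by Lemma~\ref{lem:local},
\begin{equation}\label{eq:defect}
\nabla\E(q)=r_a(q)-\Lambda(r_a(p))=\chi_{uw}y^T\qquad\text{for some }y\in\R^d .
\end{equation}
Each gradient $\nabla f_e(z)$ equals $\chi_e\chi_e^Tz-\chi_eL(\psi(e))^T$, and similarly for $a$.
Hence
\[
\nabla\E(z)=\Omega z-B,
\]
where $\Omega$ and $B$ do not depend on $z$, the matrix $\Omega$ is symmetric, and the rows of $B$
lie in the span of $L(\Gamma)$. In particular, $\Omega p=B$ and $\nabla\E(q)=\Omega(q-p)$. So for
every vector $t\perp L(\Gamma)$ we have $\Omega pt=Bt=0$, and therefore
\begin{equation}\label{eq:moment}
(pt)^T\,\nabla\E(q)=(\Omega pt)^T(q-p)=0 .
\end{equation}
By (\ref{eq:defect}), this says that $\langle p(u)-p(w),t\rangle\,y=0$. Since $k<d$ and $p$ is
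generic, $p(u)-p(w)$ is not in the span of $L(\Gamma)$, so we can choose $t$ to make this inner
product nonzero. Thus $y=0$.

The affine map $\nabla\E$ now vanishes at $p$ and at $q$, and hence on the segment between them.
So $\E(p)=\E(q)$. As $f_e(p)=f_e(q)$ for all $e\in E$, we obtain $f_a(p)=f_a(q)$.

\medskip\noindent
\emph{Case 2: $k=d$.} For distinct $u,w\in V$, the vectors $p(u)-p(w)-L(\gamma)$,
$\gamma\in\Gamma$, span $\R^d$. Hence the matrices $r_e(p)$ with $e=(u,w,\gamma)$ span
$\{\chi_{uw}y^T:y\in\R^d\}$, and by Lemma~\ref{lem:local}, $\Lambda$ maps this space into itself.
That is, there is a $d\times d$ matrix $A_{uw}=A_{wu}$ with
\[
\Lambda(\chi_{uw}y^T)=\chi_{uw}(A_{uw}y)^T\qquad\text{for all }y\in\R^d .
\]
For distinct $u,v,w$, apply $\Lambda$ to $\chi_{uw}y^T=\chi_{uv}y^T+\chi_{vw}y^T$ and read off row
$u$. This gives $A_{uw}=A_{uv}$, so all the matrices $A_{uw}$ are equal to a single matrix $A$.
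The equation $\Lambda(r_e(p))=r_e(q)$ now becomes
\[
Ap_e=q_e\qquad\text{for all }e\in E .
\]
Along a closed walk $C$, both the vectors $p_e$ and the vectors $q_e$ sum to $-L(\psi(C))$. So $A$
fixes every vector of $L(\Gamma_G)$. These vectors span $\R^d$ by the rank assumption, and hence
$A=I$. Thus $p_e=q_e$ for all $e\in E$. Since $G$ is connected, $q$ is a translate of $p$.
\end{proof}

\section{Conclusion and further remarks}

The proof allows $k=0$, where it gives Theorem~\ref{thm:tan}. When the lattice has codimension at
least two it also yields more than Theorem~\ref{thm:main}, because Case~1 used only one direction
$t$. Using all of them, we can allow some exceptional vertices, as was done for finite graphs in
\cite[Theorem 3.3]{gjj}.

\begin{proposition}
Let $k<d$, and let $(G,\psi,p)$ be generic and $L$-periodically rigid. Suppose that its
restriction to $G-v$ is $L$-periodically rigid for all $v$ outside a set $U$ of at most $d-k-1$
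vertices. Then $(G,\psi,p)$ is $L$-periodically globally rigid.
\end{proposition}
\begin{proof}
Follow Case~1. The proof of Lemma~\ref{lem:local} shows that the rows of $\nabla\E(q)$ vanish
outside $S=U\cup\{u,w\}$. These rows sum to zero, and (\ref{eq:moment}) holds for all
$t\perp L(\Gamma)$. So each column of $\nabla\E(q)$ is an affine dependence among the orthogonal
projections of the points $p(v)$, $v\in S$, to $L(\Gamma)^\perp$. This space has dimension $d-k$
and $|S|\leq d-k+1$, so the projections are affinely independent by genericity. Hence
$\nabla\E(q)=0$, and we conclude as before.
\end{proof}

Periodicity plays almost no part in Lemmas~\ref{lem:span} and~\ref{lem:map}, which use only that
the $f_e$ are polynomials over $K$. It would be interesting to know whether the same approach
settles the questions raised in \cite{kks} for flexible lattices and for point groups. Global
rigidity under point group symmetry has recently been studied in \cite{ckst}.

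\end{document}
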